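\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\OZ}{\vec{\mathbb Z}}
\newcommand{\0}{\mathbf 0}
\DeclareMathOperator{\CFM}{CFM}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof that the critical frog model explodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the critical frog model, a moving particle wakes all dormant particles in any critical percolation cluster that it visits. Junge proved that infinitely many sites are activated in finite time on regular trees, on the square lattice with four particles per site, and, assuming a bound on a critical exponent, on the oriented square lattice with two particles per site. We give one elementary argument for all three cases. It needs no exponent, and it works with one particle per site on oriented and unoriented lattices of every dimension, as Junge conjectured. The argument adapts Duminil-Copin and Tassion's proof of the mean-field bound for percolation, with time in place of the percolation parameter.
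\end{abstract}

\maketitle

\section{Introduction}

This note explains why a system of random walks with $A+B\to 2A$ dynamics reaches infinity in finite time when its dormant particles are linked by critical percolation. As usual, we call the particles frogs.

Let $G$ be an infinite graph with root $\0$. In \emph{$p$-bond percolation} each edge is open with probability $p$, independently of the others. The threshold above which there is almost surely an infinite self-avoiding open path is denoted by $p_c$. Junge \cite{J} introduced the \emph{critical frog model} $\CFM(G,m)$, in which $m$ frogs sleep at every vertex of a sample of $p_c$-bond percolation. The root is activated at time $0$, and activation crosses open edges instantly. The frogs at an activated vertex wake up and perform independent rate-one simple random walks, activating every vertex they visit.

Without the open edges, and with one frog per site of $\mathbb Z^d$, the activated region grows linearly. Shape theorems were proved by Alves, Machado, and Popov \cite{AMP} in discrete time and by Ram\'irez and Sidoravicius \cite{RS} in continuous time. Beckman, Dinan, Durrett, Huo, and Junge \cite{BMF} found linear growth in a Brownian model whose frogs are linked by subcritical continuum percolation. Their question about the critical case motivated \cite{J}. Explosions can also be produced without percolation, by making the number of frogs per site sufficiently heavy-tailed \cite{BDK}.

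\subsection{Results}

We consider the following graphs.
\begin{itemize}
\item The nearest-neighbor lattice $\mathbb Z^d$.
\item The oriented lattice $\OZ^d$, where frogs and open paths step from $x$ to one of $x+e_1,\dots,x+e_d$.
\item The rooted tree $\mathbb T_d$, with $d$ children per vertex.
\end{itemize}
Throughout we take $d\geq 2$, so that $p_c<1$. (For $d=1$ every edge is open, and the whole graph is activated at time $0$.) Write $\xi_t$ for the set of vertices activated by time $t$. The model is \emph{explosive} if, almost surely, $\xi_t$ is infinite for some finite $t$.

\begin{thm}\label{thm:main}
For all $d\geq 2$ and $m\geq 1$, the model $\CFM(G,m)$ is explosive when $G$ is
\begin{enumerate}[label=(\roman*)]
\item $\mathbb Z^d$,
\item $\OZ^d$, or
\item $\mathbb T_d$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{J}, whose three cases were proved by three different methods. The case of $\mathbb Z^2$ with $m=4$ used the criterion of Damron, Lam, and Wang \cite{DLW} for planar critical first passage percolation, along with the shape theorem of \cite{RS}. The case of $\OZ^2$ with $m=2$ used a near-critical version of Durrett's block construction \cite{D}, and assumed that the correlation length exponent $\nu_{\parallel}$ exists and is less than $2$. The case of $\mathbb T_d$ with $m=1$ used tail estimates for critical trees and a theorem on explosive branching random walks \cite{ADGO}. None of these inputs is needed here.

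Theorem \ref{thm:main} also confirms the conjecture in \cite{J} that $m=1$ suffices on $\mathbb Z^d$ and $\OZ^d$. In particular, it implies the superlinear growth bounds of \cite[Theorem 2]{J}. We know of no earlier proof of that conjecture, and of no other proof of \cite[Theorem 1]{J}.

\subsection{Critical first passage percolation}\label{sec:def}

Following \cite{J}, we compare the frog model to a passage time problem that uses only first jumps. We keep the dependence among edges leaving the same vertex, instead of adding frogs to remove it.

An \emph{arc} is an edge with a permitted direction. On $\mathbb Z^d$ both directions are permitted, on $\OZ^d$ only the given one, and on $\mathbb T_d$ only the one from parent to child. An arc is open if its edge is open. From now on, paths follow arcs. Let $D$ equal $2d$, $d$, and $d+1$ in the three cases, respectively.

Select one frog at each vertex $x$. Let $\tau_x$ be the delay between its waking and its first jump, and let $Y_x$ be the destination of that jump. The $\tau_x$, the $Y_x$, and the states of the edges are all independent. Each $\tau_x$ is exponential with mean one, and $P(Y_x=y)\geq 1/D$ for each arc $(x,y)$. Give that arc the passage time
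\[
t_{xy}=\begin{cases}
0, & \text{if $(x,y)$ is open},\\
\tau_x, & \text{if $(x,y)$ is closed and $Y_x=y$},\\
\infty, & \text{otherwise}.
\end{cases}
\]
The passage time of a path is the sum over its arcs. For a finite vertex set $\Lambda$, let $T_\Lambda(v)$ be the least passage time of a path from $v$ to $\Lambda^c$, so that $T_\Lambda=0$ outside $\Lambda$. The minimum is attained, since it suffices to consider self-avoiding paths stopped on leaving $\Lambda$. The quantity $T_\Lambda(v)$ increases with $\Lambda$, and the \emph{passage time to infinity} is
\[
\rho(v)=\sup_{\Lambda} T_\Lambda(v).
\]

The only geometric property we use is \emph{homogeneity}. The arcs reachable from one vertex are carried onto those reachable from any other by a translation or, on $\mathbb T_d$, by identifying subtrees. This map preserves the law of percolation. It also preserves the joint law of the passage times, provided that neither vertex is the root of $\mathbb T_d$.

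For independent critical weights on $\mathbb Z^2$, Zhang \cite{Z} showed that the passage time to infinity can be finite or infinite, and \cite{DLW} determined which distributions give which behavior. For the weights above, we prove the following bound on all of our graphs.

\begin{thm}\label{thm:fpp}
For every vertex $v$ and every $s>0$,
\[
P(\rho(v)>s)\leq \exp\left(-\frac{1-e^{-s}}{D}\right).
\]
\end{thm}

The idea is to work inward from $\Lambda^c$. Consider the set $S$ of vertices that need more than time $r$ to leave $\Lambda$. Knowing $S$ reveals nothing about the edges inside it. By criticality, the open cluster of $v$ within $S$ has on average at least one arc leading out of $S$, whatever the shape of $S$. So, as $r$ increases, $v$ drops out of $S$ at a rate bounded below independently of $\Lambda$.

This scheme is due to Duminil-Copin and Tassion \cite{DCT}. They condition on the set of vertices not connected to the boundary of a box, and differentiate in $p$. Angel, de la Riva, Hermon, and Shi \cite{ADHS} used their approach to prove sharpness of the survival transition for frogs with finite lifetimes. What we add is that the scheme applies to the level sets of a passage time, with $p$ held at $p_c$, and then controls the total time along a path.

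\subsection{Organization}

Section \ref{sec:explosions} deduces Theorem \ref{thm:main} from Theorem \ref{thm:fpp}, which is proved in Section \ref{sec:fpp}. Neither section relies on the results cited above.

\section{Explosions}\label{sec:explosions}

Call a vertex $v$ \emph{good} if $\rho(v)\leq 1$. By Theorem \ref{thm:fpp}, there is $q>0$ such that every vertex is good with probability at least $q$. A standard mixing argument shows that the frog from the root finds a good vertex.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $x$ is activated by time $t$ and $(x,y)$ is an arc, then $y$ is activated by time $t+t_{xy}$. Hence, if a good vertex is activated by time $t$, then $\xi_{t+1}$ is contained in no finite set. It is therefore enough to activate a good vertex.

We claim that any fixed infinite vertex set $W$ almost surely contains a good vertex. We may assume $\0\notin W$. Let $\epsilon>0$. The event that $v$ is good is determined by the passage times of the arcs reachable from $v$. So, for large $R$, it differs with probability at most $\epsilon$ from an event $B_v$ determined by the passage times in the ball of radius $R$ about $v$. By homogeneity, one $R$ serves for all $v\in W$. Choose $v_1,\dots,v_k\in W$ at pairwise distances greater than $2R$. The events $B_{v_i}$ are independent, so
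\[
P(\text{$W$ has no good vertex})\leq (1-q+\epsilon)^k+k\epsilon.
\]
Letting $\epsilon\to0$ and then $k\to\infty$ proves the claim.

For each possible value $y$ of $Y_{\0}$, take a simple random walk from $y$ that is independent of the edges and of all first jumps. We may construct the selected frog at the root by having it follow, after its first jump, the walk with $y=Y_{\0}$. Each of these walks has almost surely infinite range. By the claim and Fubini's theorem, each almost surely visits a good vertex. Thus the frog activates a good vertex after finitely many jumps, and so in finite time.
\end{proof}

\section{Critical first passage percolation with one jump per site}\label{sec:fpp}

Fix a vertex $v$. For a finite set $S\ni v$, let $\partial S$ be the set of arcs $(x,y)$ with $x\in S$ and $y\notin S$. Let $C_S$ be the set of vertices reached from $v$ by open paths within $S$, and let $N_S$ be the number of arcs in $\partial S$ that start in $C_S$. Both $C_S$ and $N_S$ depend only on edges with both ends in $S$.

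Criticality enters only through the next lemma. The lemma and its proof go back to Hammersley \cite{H}, and we use the form given in \cite{DCT}.

\begin{lemma}\label{lem:boundary}
At $p=p_c$ we have $EN_S\geq 1$ for every finite $S\ni v$.
\end{lemma}

\begin{proof}
Take $p>p_c$, and let $\theta$ be the probability that an infinite self-avoiding open path starts at a given vertex. By homogeneity $\theta$ does not depend on the vertex, so $\theta>0$ by the definition of $p_c$. (On the tree, any infinite self-avoiding sequence of adjacent vertices eventually follows arcs.)

Such a path from $v$ leaves $C_S$ for the last time along an open arc $(x,y)$. We have $y\notin S$, since otherwise $y$ would belong to $C_S$. For $A\subseteq S$ and $(x,y)\in\partial S$ with $x\in A$, consider the three events that $C_S=A$, that $(x,y)$ is open, and that an infinite self-avoiding open path from $y$ avoids $A$. The first depends on edges within $S$ that touch $A$, and the third on edges that do not touch $A$. So the three events are independent, and
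\[
\theta\leq \sum_{A\subseteq S}\ \sum_{(x,y)\in\partial S,\ x\in A} P_p(C_S=A)\,p\,\theta=p\,\theta\,E_pN_S.
\]
Hence $E_pN_S\geq1$. Since $E_pN_S$ is a polynomial in $p$, we may let $p\downarrow p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}]
Fix a finite set $\Lambda\ni v$, and write $T=T_\Lambda$ and $K=D|\Lambda|$. We will show that for $0\leq r<r'$ and $\delta=(e^{-r}-e^{-r'})/D$,
\begin{equation}\label{eq:step}
P(T(v)>r')\leq e^{-\delta+K^2\delta^2}\,P(T(v)>r).
\end{equation}
This suffices. Indeed, put $a=(1-e^{-s})/D$ and divide $[0,s]$ into $k$ intervals, each with $\delta=a/k$. Iterating \eqref{eq:step} gives $P(T(v)>s)\leq \exp(-a+K^2a^2/k)$. Now let $k\to\infty$, and then let $\Lambda$ increase to the whole graph.

To prove \eqref{eq:step}, we decompose according to the value of
\[
\mathcal S=\{x: T(x)>r\}\subseteq\Lambda.
\]
Fix $S$ with $v\in S\subseteq\Lambda$. For $y\notin S$, let $U(y)$ be the least passage time from $y$ to $\Lambda^c$ among paths that avoid $S$, or $\infty$ if there is no such path. For $x\in S$, set
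\[
\sigma_x=\begin{cases}\tau_x+U(Y_x), & \text{if }(x,Y_x)\in\partial S,\\ \infty, & \text{otherwise.}\end{cases}
\]
Note that $T(y)\leq U(y)$ and $T(x)\leq\sigma_x$. Let $H$ be the event that every arc of $\partial S$ is closed and that $U(y)\leq r$ for every $y\notin S$. We claim that
\begin{equation}\label{eq:level}
\{\mathcal S=S\}=H\cap\{\sigma_x>r\text{ for all }x\in S\}.
\end{equation}

Suppose that $\mathcal S=S$. Every vertex on an optimal path from $y\notin S$ has $T\leq r$, so this path avoids $S$ and $U(y)\leq r$. No arc $(x,y)\in\partial S$ is open, because $T(x)>r\geq T(y)$. Also $\sigma_x\geq T(x)>r$ for $x\in S$. Conversely, suppose that the event on the right occurs. Then $T\leq U\leq r$ outside $S$. A path from $S$ to $\Lambda^c$ leaves $S$ for the last time along a closed arc $(x,y)$. Its passage time is infinite if $y\neq Y_x$, and is at least $\sigma_x>r$ if $y=Y_x$. So $T>r$ on $S$, which proves \eqref{eq:level}.

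Let $\mathcal G$ be the $\sigma$-field generated by the states of all edges and by the pairs $(\tau_y,Y_y)$ with $y\notin S$. Then $U$, $H$, and $C_S$ are $\mathcal G$-measurable, and the variables $(\sigma_x)_{x\in S}$ are conditionally independent given $\mathcal G$. Write $n_x$ for the number of arcs in $\partial S$ that start at $x$. On $H$ we have $0\leq U\leq r$, and so
\[
P(r<\sigma_x\leq r'\mid\mathcal G)=\sum_{y:\,(x,y)\in\partial S}P(Y_x=y)\,e^{U(y)}\,(e^{-r}-e^{-r'})\geq \delta n_x.
\]
Since $b-z\leq be^{-z}$ for $b\in[0,1]$ and $z\geq0$, it follows that on $H$,
\[
P(\sigma_x>r'\mid\mathcal G)\leq e^{-\delta n_x}\,P(\sigma_x>r\mid\mathcal G).
\]

Each $x\in C_S$ is reached from $v$ in zero time, so $T(v)>r'$ forces $\sigma_x>r'$ for all such $x$. Using \eqref{eq:level} and $N_S=\sum_{x\in C_S}n_x$, we obtain
\begin{align*}
P(\mathcal S=S,\ T(v)>r'\mid\mathcal G)
&\leq \mathbf 1_H\prod_{x\in C_S}P(\sigma_x>r'\mid\mathcal G)\prod_{x\in S\setminus C_S}P(\sigma_x>r\mid\mathcal G)\\
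&\leq e^{-\delta N_S}\,P(\mathcal S=S\mid\mathcal G).
\end{align*}
The right side of \eqref{eq:level} does not involve the state of any edge with both ends in $S$. Hence $\{\mathcal S=S\}$ is independent of $N_S$, and taking expectations gives
\begin{equation}\label{eq:S}
P(\mathcal S=S,\ T(v)>r')\leq E\big[e^{-\delta N_S}\big]\,P(\mathcal S=S).
\end{equation}
Finally, $0\leq N_S\leq K$, so Lemma \ref{lem:boundary} yields
\[
E\big[e^{-\delta N_S}\big]\leq 1-\delta\,EN_S+K^2\delta^2\leq e^{-\delta+K^2\delta^2}.
\]
The events $\{\mathcal S=S\}$ with $v\in S\subseteq\Lambda$ partition $\{T(v)>r\}$. Summing \eqref{eq:S} over them gives \eqref{eq:step}.
\end{proof}

\begin{thebibliography}{BDDHJ18}

\bibitem[ADGO13]{ADGO}
O.~Amini, L.~Devroye, S.~Griffiths, and N.~Olver.
On explosions in heavy-tailed branching random walks.
\emph{Ann. Probab.} 41 (2013), 1864--1899.

\bibitem[ADHS25]{ADHS}
O.~Angel, D.~de la Riva, J.~Hermon, and Y.~Shi.
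Existence and sharpness of the phase transition for the frog model on transitive graphs.
arXiv:2512.06640, 2025.

\bibitem[AMP02]{AMP}
O.~S.~M. Alves, F.~P. Machado, and S.~Yu. Popov.
The shape theorem for the frog model.
\emph{Ann. Appl. Probab.} 12 (2002), 533--546.

\bibitem[BDDHJ18]{BMF}
E.~Beckman, E.~Dinan, R.~Durrett, R.~Huo, and M.~Junge.
Asymptotic behavior of the Brownian frog model.
\emph{Electron. J. Probab.} 23 (2018). arXiv:1710.05811.

\bibitem[BDK22]{BDK}
V.~Bezborodov, L.~Di Persio, and P.~Kuchling.
Explosion and non-explosion for the continuous-time frog model.
arXiv:2203.01592, 2022.

\bibitem[DCT16]{DCT}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation on $\mathbb Z^d$.
\emph{Enseign. Math.} 62 (2016), 199--206. arXiv:1502.03051.

\bibitem[DLW17]{DLW}
M.~Damron, W.-K. Lam, and X.~Wang.
Asymptotics for 2D critical first passage percolation.
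\emph{Ann. Probab.} 45 (2017), 2941--2970.

\bibitem[Dur84]{D}
R.~Durrett.
Oriented percolation in two dimensions.
\emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem[Ham57]{H}
J.~M. Hammersley.
Percolation processes: lower bounds for the critical probability.
\emph{Ann. Math. Statist.} 28 (1957), 790--795.

\bibitem[Jun19]{J}
M.~Junge.
Critical percolation and $A+B\to2A$ dynamics.
arXiv:1906.00988, 2019.

\bibitem[RS04]{RS}
A.~F. Ram\'irez and V.~Sidoravicius.
Asymptotic behavior of a stochastic combustion growth process.
\emph{J. Eur. Math. Soc.} 6 (2004), 293--334.

\bibitem[Zha99]{Z}
Y.~Zhang.
Double behavior of critical first-passage percolation.
In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999, 143--158.

\end{thebibliography}

\end{document}
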